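\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tilt}{\operatorname{tilt}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf\textsc{Polynomial mixing time of edge flips on thin lattice triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the first polynomial upper bound for the mixing time of unbiased edge flips on the lattice triangulations of a rectangle of length $n$ and fixed height $m\geq2$. The bound holds whenever the growth rate per unit area of the number of triangulations is larger at height $m$ than at all smaller heights. We prove that this is the case for infinitely many $m$, starting with $m=2$. It is the case for $m=3$ by a computation of Orevkov, and for every $m$ if his log-convexity conjecture is true.
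\end{abstract}

\section{Introduction}

A lattice triangulation of the rectangle $[0,n]\times[0,m]$ is a subdivision into triangles of area $1/2$ with vertices in $\Z^2$. The natural way to sample one at random is to pick an edge repeatedly and, if it is a diagonal of a parallelogram formed by two triangles, to replace it with the other diagonal. This walk was used by Kaibel and Ziegler~\cite{KZ}, and whether it mixes in polynomial time is a long-standing question.

Caputo, Martinelli, Sinclair and Stauffer~\cite{CMSS15} placed the question in a family of models, in which a triangulation has weight $\lambda$ to the power of its total edge length. They proved polynomial mixing for small $\lambda$ and exponentially slow mixing for $\lambda>1$. Building on a Lyapunov function found by Stauffer~\cite{S17}, they later obtained polynomial mixing for all $\lambda<1$ on thin rectangles, that is for fixed $m$~\cite{CMSS16}. These upper bounds rely on a drift towards short edges, which is absent in the uniform case $\lambda=1$. There, only height $m=1$ is understood: triangulations are lattice paths, and Wilson's analysis applies~\cite{Wil}. To our knowledge no polynomial bound has been proved for any $m\geq2$. By contrast, polynomial bounds are available for flips on triangulations of a convex polygon~\cite{MT,AFST} and on quadrangulations of the sphere~\cite{CS}.

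Let $f(m,n)$ be the number of triangulations of the rectangle, and set
$$\kappa_m=\lim_{n\to\infty}f(m,n)^{1/(mn)}.$$
We say that $m$ is a \emph{record height} if $\kappa_m>\kappa_h$ for all $1\leq h<m$. We shall prove the following.

\begin{theorem}\label{main}
Let $m$ be a record height and let $\nu_n$ be the spectral gap of the unbiased edge flip chain $\F^n$ on the lattice triangulations of $[0,n]\times[0,m]$. There is a constant $C=C(m)$ such that $\nu_n\geq n^{-C}$ for all $n\geq2$. Consequently, the mixing time of $\F^n$ is $O(n^{C+1})$.
\end{theorem}

\begin{theorem}\label{records}
If $m$ is a record height, then $\kappa_{2m}>\kappa_m$. Consequently, $2$ is a record height, and so is at least one integer in $(k,2k]$ for every integer $k\geq1$.
\end{theorem}

Orevkov~\cite{Or} computed $\kappa_2=4.148\ldots$ and $\kappa_3=4.239\ldots$, so $3$ is a record height too. He also conjectured that $f$ is log-convex in each variable. That would make $m\log\kappa_m$ a convex function of $m\geq0$ vanishing at $0$, and since $\kappa_2>\kappa_1$ every height would be a record. We have not been able to prove this, so our unconditional result covers infinitely many heights rather than all of them. We do not compute the exponent $C$, and the case of a square remains open.

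The strategy comes from the work of Caraceni and Stauffer~\cite{CS} on plane trees and quadrangulations, which in turn builds on~\cite{MS}. They join two trees by taking the first apart while growing the second next to it, and they carry the freed material across by translating leaves. Congestion is then governed by ratios of Catalan numbers, which are polynomial. Here we shrink one triangulation at the left end of the rectangle while growing another at the right end, and the part of a leaf is played by a small region that travels through the triangulation.

In~\cite{CS} the order of removals is given by an exact recursive formula, and we have no such formula. There is also a geometric obstacle: different horizontal layers of a triangulation may be sheared by very different amounts, so that no single portion can be removed without tearing the rest. We show that a bounded number of well chosen portions can always be removed together, and that such configurations are rare enough to pay for the information lost. The counting estimates adapt Kesten's renewal and pattern arguments for self-avoiding walks~\cite{Kes}. We also use the classical mountain climbing lemma~\cite{Whi}, for a balancing task related to that of Morris and Sinclair~\cite{MoS}.

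Section~\ref{s:defs} contains the definitions. In Section~\ref{s:count} we prove the counting estimates and Theorem~\ref{records}. Section~\ref{s:dismantle} describes how to take a triangulation apart, and Section~\ref{s:gap} turns this description into paths of flips and proves Theorem~\ref{main}.

\section{Edge flips, cuts and pieces}\label{s:defs}

We fix $m$ and write $\Omega_n$ for the set of lattice triangulations of $[0,n]\times[0,m]$. A step of $\F^n$ selects an interior edge uniformly at random and, with probability $1/2$, flips it if it can be flipped. The chain is lazy and symmetric. We use the following standard form of Lawson's theorem (see~\cite{CMSS15}): every family of non-crossing primitive lattice segments in the rectangle extends to a triangulation, and any two extensions are joined by flips that never remove a segment of the family. In particular $\F^n$ is irreducible.

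The letters $C,c$ denote positive constants, which may change from line to line and do not depend on $n$. The line $y=j$ is called \emph{row $j$}. An edge \emph{crosses} row $j$ if its endpoints lie strictly on opposite sides of it.

\begin{df}
A \emph{cut} of height $h$ is a continuous function $\gamma:[0,h]\to\mathbb R$ whose graph $\{(\gamma(y),y)\}$ is a concatenation of segments with endpoints in $\Z^2$. Its \emph{bends} are the numbers
$$b_j(\gamma)=\gamma(j+1)-2\gamma(j)+\gamma(j-1),\qquad 1\leq j\leq h-1.$$
It is \emph{straight} if $\gamma(y)=p+sy$ with $p,s\in\Z$.

A \emph{piece} $P$ consists of two cuts $\alpha\leq\beta$, called left and right, and of a lattice triangulation of the polygons they enclose. The primitive segments of $\alpha$ and $\beta$ count as edges of $P$, and we allow $\alpha=\beta$. The function $\beta-\alpha$ is the \emph{width} of $P$, and $|P|$ denotes its area.
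\end{df}

The height is $m$ unless stated otherwise. A cut is determined by its values on the rows, which lie in $\frac1{h!}\Z$, so a region of length $O(n)$ contains at most $n^C$ cuts. A cut whose bends are at most $B$ in absolute value is within distance $C(B+1)$ of a straight cut. Since widths are non-negative and affine between rows,
\begin{equation}\label{e:lip}
0\leq\beta-\alpha\leq2|P|\qquad\text{and}\qquad|b_j(\beta)-b_j(\alpha)|\leq4|P|.
\end{equation}

\begin{lemma}\label{sweep}
Every piece has a \emph{sweep}: a sequence of cuts $\alpha=\gamma_0\leq\dots\leq\gamma_r=\beta$, made of its edges, such that two consecutive cuts enclose either one triangle or two triangles sharing a horizontal edge. There are at most $C^{A+1}$ pieces with a given left cut and area at most $A$.
\end{lemma}

\begin{proof}
Given $\gamma_t\neq\beta$, let $\gamma_{t+1}$ be minimal among the cuts made of edges that are strictly larger than $\gamma_t$. By minimality the two cuts enclose a single polygon. A non-horizontal edge inside this polygon could be prolonged upwards and downwards to an intermediate cut, so there is none. A triangle has at most one horizontal side, so the polygon contains at most two triangles.

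A triangle resting on a given edge of $\gamma_t$ is determined by the row of its third vertex. Hence there are boundedly many choices at each of the at most $2A$ steps.
\end{proof}

We fix one sweep for each piece. Every non-horizontal edge lies on some cut of the sweep. Thus, if an edge crosses row $j$, then $b_j(\gamma_t)=0$ for some $t$.

A \emph{displacement} is a continuous function $d:[0,m]\to\mathbb R$ which takes integer values on the rows and is affine between them. Setting $b_0(d)=d(1)-d(0)$ and $\omega_j(y)=\max(y-j,0)$, we have
$$d=d(0)+\sum_{j=0}^{m-1}b_j(d)\,\omega_j.$$
We call $d$ \emph{admissible} for $P$ if $b_j(d)=0$ for each row $j$ crossed by an edge of $P$. In that case the map $(x,y)\mapsto(x-d(y),y)$ is affine and unimodular on every triangle of $P$, and sends $P$ to a piece $P-d$ of the same area. Affine displacements are admissible for all pieces.

A \emph{trapezoid} is a piece whose left and right cuts are straight. We consider trapezoids up to affine displacements, and normally place the left cut at $x=0$. The slope $s$ of the right cut is then the \emph{tilt}. Two trapezoids $X,Y$ can be placed side by side to form a product $XY$, and both area and tilt are additive. The trapezoid of area zero is denoted by $\varnothing$.

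Since $f(h,n)$ is supermultiplicative in $n$, the limit $\kappa_h$ exists and $f(h,n)\leq\kappa_h^{hn}$; it is finite by Lemma~\ref{sweep}. Let $t_h(a,b)$ be the number of trapezoids of height $h$ with bottom length $a$ and top length $b$. By reflection $t_h(a,b)=t_h(b,a)$, and so
\begin{equation}\label{e:trap}
t_h(a,b)^2\leq f(h,a+b)\leq\kappa_h^{h(a+b)}.
\end{equation}
In words, there are at most $\kappa_h^A$ trapezoids of a given shape with area $A$.

Two ways of dividing a sweep $\gamma_0,\dots,\gamma_r$ of a trapezoid will be useful. If the area is at least $K\geq1$, we may divide the sweep into consecutive time intervals whose pieces have area in $[K,2K+1]$. We call these intervals, and their pieces, \emph{$K$-chunks}. For $1\leq j\leq m-1$, a \emph{$j$-stretch} is an interval between two consecutive times at which $b_j(\gamma_t)=0$. The only $0$-stretch is $[0,r]$. Two intervals \emph{overlap} if they share a step. If a time interval lies in the interior of a $j$-stretch, then no edge of its piece crosses row $j$.

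\begin{df}
Two pieces $X,X'$ are \emph{$M$-similar} if $X$ contains pieces $P_1,\dots,P_k$ and $X'$ contains pieces $P_1-d_1,\dots,P_k-d_k$, in this order from left to right, where $k\leq M$, each $d_i$ is admissible for $P_i$ and satisfies $|d_i|\leq M\log n$, and the area left uncovered in each of $X,X'$ is at most $M\log n$.
\end{df}

\section{Counting pieces}\label{s:count}

\subsection{A general bound}

Write $\kappa_h^*=\max_{g\leq h}\kappa_g$. A piece of height $h$ is \emph{broken} if one of the rows $1,\dots,h-1$ is not crossed by any of its edges.

\begin{lemma}\label{count}
For every $\epsilon>0$, the number of pieces of height $h$ with a given left cut and area $A$ is at most $C_\epsilon(\kappa_h^*+\epsilon)^A$. For $h\geq2$, the number of broken ones is at most $C_\epsilon(\kappa_{h-1}^*+\epsilon)^A$.
\end{lemma}

\begin{proof}
Consider first the pieces whose left and right cuts have bends at most $B$ in absolute value. Such a piece extends to a trapezoid by adding area at most $C(B+1)$. The number of possible right cuts is polynomial in $A$, by~\eqref{e:lip}. Hence~\eqref{e:trap} bounds the number of these pieces by
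\begin{equation}\label{e:closable}
C(A+1)^C\kappa_h^{A+C(B+1)}.
\end{equation}
This settles the case $h=1$, and we proceed by induction. A broken piece splits along a row into two pieces of smaller height, whose left cuts are given and whose areas add up to $A$. The second claim therefore follows from the first one for smaller heights.

For the first claim, divide a sweep into sub-pieces with area in $[L,L+1)$ and a remainder of area less than $L$. If $L$ is a large constant, each broken sub-piece of area $A'$ can be chosen in at most $\frac12(\kappa_{h-1}^*+\epsilon)^{A'}$ ways, given its left cut. In an unbroken sub-piece each bend vanishes at some time, so by~\eqref{e:lip} its left and right cuts have bends at most $CL$. The portion from the first to the last unbroken sub-piece is thus counted by~\eqref{e:closable} with $B=CL$. Apart from the remainder, all the other sub-pieces are broken. Multiplying these bounds, summing over the areas and adjusting $\epsilon$ concludes the proof.
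\end{proof}

\subsection{Slabs}

From now on $m$ is a record height. We write $\kappa=\kappa_m$ and give each piece the \emph{weight} $w(P)=\kappa^{-|P|}$.

A \emph{slab} is the piece between two straight cuts $\alpha$ and $\alpha+1$ in which the parallelogram between rows $j$ and $j+1$ has the diagonal from $(\alpha(j),j)$ to $(\alpha(j+1)+1,j+1)$, for every $j$. A slab is determined by any one of its triangles. Hence the slabs contained in a piece have disjoint interiors and are ordered from left to right. Writing $S$ for the slab seen as a trapezoid, every trapezoid has a unique factorisation
\begin{equation}\label{e:factor}
X=H_0\,S\,H_1\,S\cdots S\,H_r
\end{equation}
in which the trapezoids $H_i$, possibly equal to $\varnothing$, contain no slab. We call such trapezoids, and pieces in general, \emph{slab-free}.

\begin{proposition}\label{massgap}
The slab-free pieces with a given left cut and area $A$ have total weight at most $Ce^{-cA}$.
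\end{proposition}

\begin{proof}
Divide the sweep of such a piece into $N$ sub-pieces with area in $[L,L+1)$ and a remainder. Given the left cut, all possible sub-pieces have total weight at most $C^{L+1}$, with $C$ independent of $L$. Since $m$ is a record, Lemma~\ref{count} gives $c_0>0$ such that, for all large $L$, the broken ones have total weight at most $e^{-2c_0L}$. Therefore the pieces with at most $\eta N$ unbroken sub-pieces have total weight at most
$$C^{L+1}\,2^N\,C^{(L+1)\eta N}e^{-2c_0L(1-\eta)N}.$$
We fix $\eta$ small and $L$ large, so that this is exponentially small in $A$.

Let $\mathcal P$ be the set of the remaining pieces. The sweep of each $P\in\mathcal P$ contains at least $cA$ cuts with bends at most $CL$; select $\lceil cA\rceil$ of them. Fix an integer $q$ so large that a slab fits between $\gamma$ and $\gamma+q$ for any such cut $\gamma$. Given a set of $s$ selected cuts, open $P$ along each of them by translating everything on its right by $q$, and fill each opening with a triangulation containing a slab. The result is a piece $P'$ with the same left cut and area $A+qms$.

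As $P$ is slab-free, each slab of $P'$ has a triangle in one of the openings, so $P'$ has at most $2qms$ slabs. To recover $P$ and the set of cuts from $P'$ and $s$, it suffices to indicate the $s$ inserted slabs and the position of each cut relative to its slab. There are at most $C_1^s$ possibilities, for a constant $C_1$. Put $z=1/(2C_1\kappa^{qm})$ and sum $w(P)z^s$ over all $P$ and all sets of selected cuts. By Lemma~\ref{count}, for every $\epsilon>0$,
$$(1+z)^{cA}\sum_{P\in\mathcal P}w(P)\leq\sum_{s\leq\lceil cA\rceil}2^{-s}\,C_\epsilon e^{\epsilon(A+qms)}.$$
Choosing $\epsilon$ small enough gives the claim.
\end{proof}

\subsection{The renewal structure and record heights}

Let $G(z)$ and $H(z)$ be the sums of $z^{|X|}$ over all trapezoids and over slab-free trapezoids. By~\eqref{e:factor}, $G=H\sum_{r\geq0}(z^mH)^r$. The series $G$ converges for $z<1/\kappa$ by~\eqref{e:trap}, and diverges for $z>1/\kappa$. The series $H$ converges at some $z>1/\kappa$ by Proposition~\ref{massgap}. It follows that $\kappa^{-m}H(1/\kappa)=1$.

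Thus $w$ is a probability measure on \emph{blocks}, that is products of a slab-free trapezoid and a slab, and the area of a block has exponential tails. Rotation by $\pi$ preserves the family of slabs and changes the sign of the tilt, so the tilt of a block has mean zero.

\begin{cor}\label{lower}
We have $|\Omega_n|\geq c\,n^{-2}\kappa^{mn}$.
\end{cor}

\begin{proof}
Consider a sequence of independent blocks. By the exponential tails, with probability at least $1/2$ some initial product has area in $[mn/2-C,\,mn/2]$, if $C$ is large. The trapezoids with area in this interval therefore have total weight at least $1/2$, and they have $O(n)$ shapes. So $t_m(a,b)\geq c\,\kappa^{mn/2}/n$ for some $a,b$ with $a+b\leq n$, and we conclude by~\eqref{e:trap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{records}]
Place one sequence of independent blocks between rows $0$ and $m$, and an independent one between rows $m$ and $2m$, both starting at $x=0$. The endpoints of the blocks on row $m$ form two independent renewal processes with finite means. They are aperiodic, since a slab alone is a block. Their common points thus form a renewal process with finite mean.

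At these common points, the difference between the accumulated tilts of the two sequences is a random walk. By Wald's identity its steps are integrable with mean zero, so it returns to $0$ infinitely often by the Chung--Fuchs theorem. At each return the two initial products form a trapezoid of height $2m$ in which row $m$ is not crossed. Taking expectations, the sum of $\kappa^{-|X|}$ over such trapezoids is infinite. Choose a finite family $\mathcal U$ of them for which the sum exceeds $\kappa^{2m}$.

Let $Q$ be a triangulation of $[0,1]\times[0,2m]$ whose only edge crossing row $m$ joins $(0,m-1)$ to $(1,m+1)$. The products $X_1QX_2Q\cdots X_rQ$ with $X_i\in\mathcal U$ are all distinct, because the crossing edges locate the copies of $Q$. Hence the sum of $z^{|X|}$ over trapezoids of height $2m$ diverges for some $z<1/\kappa$. By~\eqref{e:trap}, $\kappa_{2m}>\kappa$.

Height $1$ is trivially a record, so $2$ is one. Given $k$, let $m$ be the largest record not exceeding $k$. The least $h$ with $\kappa_h>\kappa_m$ is a record, and $k<h\leq2m\leq2k$.
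\end{proof}

\section{Dismantling a triangulation}\label{s:dismantle}

We now shrink a triangulation to nothing through a sequence of trapezoids, without yet worrying about flips. Throughout, $n$ is large.

\begin{proposition}\label{dismantle}
There is a constant $M_1$ with the following property. For every $k\leq n$ one can assign to each $X\in\Omega_k$ a sequence of trapezoids $X=X_0,\dots,X_L=\varnothing$, with $L\leq n^{M_1}$, so that
\begin{itemize}
\item[(i)] consecutive terms are $M_1$-similar;
\item[(ii)] $|X_i|\leq|X|$ and $|\tilt X_i|\leq M_1\log n$ for all $i$;
\item[(iii)] for each trapezoid $Y$, the $X\in\Omega_k$ whose sequence contains $Y$ have total weight at most $n^{M_1}w(Y)$.
\end{itemize}
\end{proposition}

\subsection{Two balancing lemmas}

The first lemma is a discrete version of the mountain climbing theorem~\cite{Whi}.

\begin{lemma}\label{climb}
Let $(u_i)_{i=0}^p$ and $(v_j)_{j=0}^q$ be real sequences with $u_0=v_0$ and $u_p=v_q$, all of whose terms lie between these two values and whose increments are at most $s$ in absolute value. There is a self-avoiding nearest-neighbour path from $(0,0)$ to $(p,q)$ in $\{0,\dots,p\}\times\{0,\dots,q\}$ along which $|u_i-v_j|\leq2s$.
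\end{lemma}

\begin{proof}
The two corners divide the boundary of the grid into two arcs, with $u_i-v_j\geq0$ on one and $u_i-v_j\leq0$ on the other. If the path did not exist, planar duality would give a path joining the two arcs, with diagonal steps allowed, on which $|u_i-v_j|>2s$. A step changes $u_i-v_j$ by at most $2s$, so the sign would be constant along this path, a contradiction.
\end{proof}

The second lemma will tell us which parts of a triangulation can be removed together.

\begin{lemma}\label{partition}
For every integer $D\geq0$ and every $\delta>0$ there is $M$ such that the following holds. Consider a finite indexed family of intervals $\sigma$ of $[N]=\{1,\dots,N\}$, such that each integer lies in at most $D$ of them, and numbers $a(i,\sigma)\in[-1,1]$ which vanish unless $i\in\sigma$. For $E\subseteq[N]$ put
$$a(E,\sigma)=\sum_{i\in E}a(i,\sigma),\qquad\|E\|=\sum_\sigma|a(E,\sigma)|.$$
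Then $[N]$ can be partitioned into sets $E$ of size at most $M$ with $\sum_E\|E\|\leq\|[N]\|+\delta N$.
\end{lemma}

\begin{proof}
We use induction on $D$; for $D=0$ take singletons. For $D\geq1$, divide $[N]$ into consecutive segments $J_1,J_2,\dots$ as follows. Let $i$ be the first unused integer. Among the intervals containing $i$ choose one, $\sigma_k$, with the largest right endpoint, and let $J_k$ run from $i$ to that endpoint. If no interval contains $i$, let $J_k=\{i\}$. An interval that meets $J_k$ and extends beyond it contains the first element of $J_{k+1}$, so it ends within $J_{k+1}$. Thus each interval meets at most two segments.

Call an interval \emph{inner} if it lies in a single segment and is not one of the $\sigma_k$, and \emph{outer} otherwise. Each integer lies in at most $D-1$ inner intervals. By induction we can partition each segment into \emph{items} of size at most $M'$, in such a way that the contribution of the inner intervals to the sum increases by at most $\delta N/3$ in total. Merging items cannot increase this contribution, so it remains to handle the outer intervals.

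Gather the segments into groups by making a division after every $L$-th segment. At most $D$ intervals meet both $J_k$ and $J_{k+1}$, and a division there increases the contribution of each by at most $2|J_k|$. For one of the $L$ possible offsets the total increase is therefore at most $2DN/L$. We fix $L\geq6D/\delta$. Each group now meets at most $q=(L+1)D+L$ outer intervals.

Consider a group with $I$ items. Each item $E$ defines a vector $(a(E,\sigma))_\sigma$, indexed by these outer intervals, with entries bounded by $M'$. Let $V$ be the sum of the vectors, and let $G$ be a large integer. If $I\leq G$, merge all the items. Otherwise distribute them uniformly at random into classes of prescribed sizes between $G$ and $2G$, and merge each class. For a class of $g$ items, the sum of the vectors has mean $gV/I$, and each coordinate has variance at most $gM'^2$. The expected sum of the $\ell^1$ norms over all classes is thus at most
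$$\|V\|_1+qM'I/\sqrt G.$$
For $G$ large this is at most $\|V\|_1+\delta I/3$. The lemma follows with $M=2GM'$.
\end{proof}

\subsection{Shrinking a slab-free trapezoid}

\begin{lemma}\label{shrink}
For every $\xi>0$ there are constants $A$ and $M_0\geq2A$ such that the following holds with $K=A\log n$. To each trapezoid $X$ of area at most $mn$ and each factorisation $X=UHV$, with $H$ slab-free and $|H|\geq K$, one can associate a trapezoid $X'$ so that
\begin{itemize}
\item[(i)] $X'$ is $M_0$-similar to $X$, and $|X'|\leq|X|-1$;
\item[(ii)] $\tilt X'=\tilt X-\tau'$, where $\tau'$ lies between $0$ and $\tilt H$ and $|\tau'|\leq M_0\log n$;
\item[(iii)] for each $Y$, the trapezoids $X$ for which some factorisation gives $X'=Y$ have total weight at most $n^{-\xi}w(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof the constants $C,c$ depend only on $m$. The parameters $\delta$ and $A$ are chosen at the end, in this order.

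\emph{Choosing what to erase.} Divide the sweep $(\gamma_t)$ of $H$ into $N$ $K$-chunks, and put $\tau=\tilt H$. Let $\hat\gamma_t$ be the displacement which agrees with $\gamma_t$ on row $0$ and satisfies
$$\hat\gamma_t(1)=\lfloor\gamma_t(1)\rfloor,\qquad b_j(\hat\gamma_t)=\lfloor b_j(\gamma_t)\rfloor\quad(1\leq j\leq m-1).$$
Then $|\hat\gamma_t-\gamma_t|\leq C$, and $\hat\gamma_t=\gamma_t$ at both ends of the sweep.

For a $j$-stretch $\sigma$ with $j\geq1$, let $a(i,\sigma)$ be the increment of $b_j(\hat\gamma_t)$ over the intersection of $\sigma$ with the $i$-th chunk. For the $0$-stretch $\sigma_0$, let $a(i,\sigma_0)$ be the increment of $b_0(\hat\gamma_t)$ over that chunk, minus $\tau/N$. In all cases $\sum_ia(i,\sigma)=0$, and $|a(i,\sigma)|\leq CK$ by~\eqref{e:lip}.

A stretch contained in a single chunk has $a(\cdot,\sigma)=0$ and can be ignored. Each chunk overlaps at most $2m$ of the other stretches. After rescaling, Lemma~\ref{partition} therefore provides a set of chunks $E=\{e_1<\dots<e_p\}$, with $1\leq p\leq M=M(m,\delta)$, such that
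\begin{equation}\label{e:balanced}
\sum_\sigma|a(E,\sigma)|\leq\delta Kp.
\end{equation}
Erasing these chunks from $X$ leaves pieces $P_0,\dots,P_p$, possibly of area zero, where $P_0$ contains $U$ and $P_p$ contains $V$.

\emph{Closing the gaps.} We define displacements $d_0=0,d_1,\dots,d_p$. Let $u_k$ be the increment of $\hat\gamma_t$ over $e_k$. For $j\geq1$, if some $j$-stretch $\sigma$ overlaps both $e_k$ and $e_{k+1}$, set
$$b_j(d_k)=\sum_{l\leq k}a(e_l,\sigma).$$
Otherwise, and in particular if $k=p$, set $b_j(d_k)=0$. In the first case the time interval of $P_k$ lies in the interior of $\sigma$, so $d_k$ is admissible for $P_k$. Next, set $b_0(d_k)=\sum_{l\leq k}b_0(u_l)$ for $k<p$, and let $b_0(d_p)=\tau'$ be $\tau p/N$ rounded towards zero.

Consider the errors $\epsilon_{k,j}=b_j(u_k)-b_j(d_k-d_{k-1})$. For $j\geq1$, the error $\epsilon_{k,j}$ is the sum of $a(E,\sigma)$ over the $j$-stretches $\sigma$ for which $e_k$ is the last overlapping chunk of $E$. For $j=0$, the only error that can be non-zero is $\epsilon_{p,0}$, which differs from $a(E,\sigma_0)$ by less than $1$. By~\eqref{e:balanced},
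$$\sum_{k,j}|\epsilon_{k,j}|\leq\delta Kp+1.$$

Finally, choose successively each $d_k(0)$ as the largest integer for which the function
$$g_k=(\text{width of }e_k)-(d_k-d_{k-1})$$
is non-negative. The width of $e_k$ differs from $u_k$ by at most $C$, so $g_k\leq C(1+\sum_j|\epsilon_{k,j}|)$. The pieces $P_k-d_k$ lie in order from left to right, separated by gaps of widths $g_k$. These gaps have total area at most $C(\delta K+1)p$. We triangulate them by a fixed rule and call the result $X'$.

Since $d_p$ is affine with slope $\tau'$, the piece $X'$ is a trapezoid of tilt $\tilt X-\tau'$. Moreover $|d_k|$ and $|\tau'|$ are at most $CMK$, and $|X'|\leq|X|-Kp+C(\delta K+1)p$. This gives (i) and (ii) if $\delta$ is small and $M_0$ is large.

\emph{The weight estimate.} Given $X'$ and $p$, the pieces $P_k$ are determined by the cuts bounding the gaps and by the $d_k$. These data have at most $n^{Cp}$ possible values. It remains to specify the erased chunks. Each is a slab-free piece of area at least $K$ whose left cut is now known. By Proposition~\ref{massgap}, the total weight in (iii) is at most
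$$w(Y)\sum_{p\geq1}\Big(n^C\,\kappa^{C(\delta K+1)}\,Ce^{-cK}\Big)^p.$$
Choose $\delta$ so small that $\kappa^{C\delta}\leq e^{c/2}$, and then $A$ so large that the sum is at most $n^{-\xi}$.
\end{proof}

\subsection{The dismantling sequence}

\begin{proof}[Proof of Proposition~\ref{dismantle}]
\emph{Deleting a factor} will mean passing from a trapezoid $UZV$ to $UV$, where $Z$ may be $\varnothing$. A trapezoid $Y$ of area at most $mn$ has $O(n^2)$ factorisations $UV$, and the trapezoids of area at most $mn$ have total weight $O(n^2)$ by~\eqref{e:trap}. Therefore:
\begin{equation}\label{e:delete}
\parbox{0.8\textwidth}{the trapezoids of area at most $mn$ from which $Y$ is obtained by deleting a factor have total weight at most $n^5w(Y)$.}
\end{equation}
Apply Lemma~\ref{shrink} with $\xi=6$, and put $K_1=M_0\log n$. In the factorisation~\eqref{e:factor}, call $H_i$ \emph{large} if $|H_i|\geq K$. The other $H_i$ and the slabs are called \emph{atoms}. An atom has tilt at most $K_1$ in absolute value, and deleting it gives an $O(1)$-similar trapezoid.

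\emph{First phase.} As long as there is a large factor we perform \emph{rounds}, each of which starts and ends with tilt in $[-3K_1,3K_1]$. Let $\theta$ be the current tilt. We describe a round for $\theta\geq0$; for $\theta<0$ reverse all signs.

If $\theta\leq2K_1$, apply Lemma~\ref{shrink} to any large factor. If $\theta>2K_1$ and some large factor has non-negative tilt, apply the lemma to that factor.

In the remaining case, $\theta>2K_1$ and the large factors have negative tilts $\tau_1,\dots,\tau_r$. They divide the trapezoid into $r+1$ runs of atoms, whose tilts add up to $\theta+\sum_i|\tau_i|$. Let $H$ be a large factor with the least $|\tau_i|$, and put $z=\min(K_1,|\tilt H|)$. Some run has tilt at least $z$. In this run take a shortest segment of consecutive atoms with total tilt at least $z$. By minimality, its initial parts have tilts in $[0,z+K_1]$. Delete its atoms one at a time from left to right. The tilt stays in $[0,\theta]$ and ends up being at most $\theta-z$. Then apply Lemma~\ref{shrink} to $H$, which raises the tilt by an amount in $[0,z]$.

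Each round decreases the area by at least $1$, so there are at most $mn$ rounds. A round consists of the deletion of a factor followed by one application of the lemma. By~\eqref{e:delete} and Lemma~\ref{shrink}(iii), the trapezoids sent to $Y$ by one round have total weight at most $w(Y)/2$. Hence the $X\in\Omega_k$ that are equal to $Y$ after exactly $i$ rounds have total weight at most $2^{-i}w(Y)$.

\emph{Second phase.} We are left with a product of $O(n)$ atoms, with total tilt $\theta$. Add a fictitious atom of tilt $-\theta$ and arrange the atoms on a cycle. Partial sums of tilts define a function on the junctions between atoms, with increments at most $3K_1$. Choose a minimum and a maximum of this function, and apply Lemma~\ref{climb} to its values along the two arcs from the former to the latter. At the point $(i,j)$ of the resulting path, retain all the atoms except the first $i$ on one arc and the first $j$ on the other, keeping their original order.

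This leads to $\varnothing$ in $O(n^2)$ steps, each of which deletes or restores one atom. The missing atoms, including possibly the fictitious one, have total tilt at most $6K_1$ in absolute value. So the tilt of the trapezoid remains $O(K_1)$.

Properties (i) and (ii) now hold by construction. Every term of the sequence is obtained by deleting at most two factors from a trapezoid reached after a whole number of rounds. By~\eqref{e:delete}, the total weight in (iii) is at most $n^{10}\sum_{i\geq0}2^{-i}w(Y)$.
\end{proof}

\section{A lower bound for the spectral gap of $\F^n$}\label{s:gap}

\subsection{Moving pieces by flips}

For $T\in\Omega_n$, let $\mathcal N_M(T)$ be the set of elements of $\Omega_n$ that are $M$-similar to $T$. Such an element is specified by boundedly many cuts and displacements, and by the triangulation of gaps of total area at most $M\log n$. By Lemma~\ref{sweep},
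\begin{equation}\label{e:nbhd}
|\mathcal N_M(T)|\leq n^{C(M)}.
\end{equation}
We say that $T$ is \emph{$M$-linked} to $T'$ if a path of flips leads from $T$ to $T'$ within $\mathcal N_M(T)$.

\begin{lemma}\label{shift}
Select in $T\in\Omega_n$ at most $M$ pieces, ordered from left to right and covering all but an area $M\log n$. Call \emph{gaps} the regions between consecutive pieces, and between the extreme pieces and the sides of the rectangle. Suppose that $T'$ is obtained by at most $M$ operations of the following kinds:
\begin{itemize}
\item[(a)] retriangulating the gaps;
\item[(b)] replacing a piece $P$ by $P-d$, where $d\geq0$ is admissible for $P$ and at most the width of the gap on its left; or the mirror image of this operation.
\end{itemize}
Then $T$ is $M'$-linked to $T'$, for a constant $M'$ depending only on $M$ and $m$.
\end{lemma}

\begin{proof}
Operation (a) can be performed by flips inside the gaps, by Lawson's theorem. For (b), let $\gamma_0,\dots,\gamma_r$ be a sweep of $P$. First retriangulate the gap so that it contains the cut $\gamma_0-d$. Then, for $t=0,\dots,r-1$, consider the region between $\gamma_t-d$ and $\gamma_{t+1}$. It consists of a gap of width $d$ followed by one or two triangles of $P$. Retriangulate it by flips so that it consists of the displaced triangles followed by a gap of width $d$.

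At every moment, all but an area $M\log n+1$ is covered by at most $M+1$ displaced pieces of $T$. By~\eqref{e:lip} their displacements are $O(\log n)$.
\end{proof}

\subsection{Making room}

Operation (b) needs a gap of sufficient width, and initially the triangulation fills the whole rectangle. The next lemma creates a gap which is wide on every row.

\begin{lemma}\label{room}
For every constant $B$ there is $M$ such that, with $\ell=\lceil B\log n\rceil$, every $T\in\Omega_n$ is $M$-linked to a triangulation in which the line $x=n-\ell$ is a union of edges and the part to its right is prescribed.
\end{lemma}

\begin{proof}
Divide the sweep of $T$ into $K'$-chunks, where $K'$ is a large multiple of $\log n$. There are at most $mn/K'$ chunks. For a set of steps of the sweep, let $\mu_j$ be the total increment of $\gamma_t(j)$ over those steps. Each $\mu_j$ is a non-negative measure of total mass $n$. On a $j$-stretch with $j\geq1$ we have $\mu_{j-1}+\mu_{j+1}=2\mu_j$, and on the $0$-stretch $\mu_1=\mu_0$. Thus $\mu_{j+1}\leq2\mu_j$ on every $j$-stretch.

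Put $\eta_j=4^{j-m}/2$, and call a chunk \emph{$j$-wide} if its $\mu_j$-mass is at least $\eta_jK'/m$. The chunks that are not $j$-wide carry $\mu_j$-mass at most $\eta_jn$ in total. Let $\mathcal A_m$ be the set of $m$-wide chunks. For $j<m$, let $\mathcal A_j$ be the set of $j$-wide chunks that overlap a $j$-stretch which also overlaps a chunk of $\mathcal A_{j+1}$.

We claim that $\mu_j(\mathcal A_j)\geq\eta_jn$. This is clear for $j=m$. If it holds for $j+1$, then the $j$-stretches overlapping $\mathcal A_{j+1}$ carry $\mu_j$-mass at least $\eta_{j+1}n/2=2\eta_jn$, and the claim for $j$ follows. In particular $\mathcal A_0$ is not empty. We can therefore choose chunks $e_0,\dots,e_m$, not necessarily distinct, such that $e_j$ is $j$-wide and $e_j,e_{j+1}$ overlap a common $j$-stretch. The displacement $\omega_j$ is then admissible for everything strictly between $e_j$ and $e_{j+1}$.

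Regard these chunks as gaps, and put $\ell_m=\lfloor\eta_0K'/m\rfloor$ and $\ell_j=\lfloor\ell_{j+1}/m\rfloor$. We arrange, for $j=m,m-1,\dots,0$ in turn, that the gap $e_j$ has width at least $\ell_j$ on all rows $j,\dots,m$. For $j=m$ this is already so.

Suppose it holds for $j+1$. Then $\ell_j\omega_j$ is at most the width of $e_{j+1}$. If $e_j\neq e_{j+1}$, move the pieces between them towards $e_{j+1}$ by $\ell_j\omega_j$, starting with the nearest. Earlier displacements have not changed which rows these pieces cross, so this is allowed. Whether or not $e_j=e_{j+1}$, the gap $e_j$ now has width at least $\ell_j$ on the rows above $j$. On row $j$ it still has its original width, which is at least $\ell_j$, because all displacements used so far vanish there.

If $K'$ is large enough, then $\ell_0\geq\ell$. Translate all the pieces to the right of $e_0$ to the left by $\ell$, and retriangulate the gaps. Lemma~\ref{shift} concludes the proof.
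\end{proof}

\subsection{The final comparison}

\begin{proof}[Proof of Theorem~\ref{main}]
As $\F^n$ is irreducible, we may assume that $n$ is large. Take $M_1$ from Proposition~\ref{dismantle}, and set $\ell=\lceil(m+4)M_1\log n\rceil$ and $k=n-\ell$.

For trapezoids $X,Y$, let $\Gamma(X,Y)\in\Omega_n$ consist of $X$ placed against the left side of the rectangle and the mirror image of $Y$ placed against the right side, with the gap between them triangulated by a fixed rule. By Lemma~\ref{room}, each $T\in\Omega_n$ is $O(1)$-linked to $\Gamma(X(T),\varnothing)$ for some $X(T)\in\Omega_k$. By symmetry, each $T'$ is $O(1)$-linked to $\Gamma(\varnothing,Y(T'))$ for some $Y(T')\in\Omega_k$. Similarity is a symmetric relation, so by~\eqref{e:nbhd} the maps $X(\cdot)$ and $Y(\cdot)$ are at most $n^C$-to-one.

\emph{The paths.} Given $T$ and $T'$, let $(X_i)$ be the dismantling sequence of $X(T)$, and let $(Y_j)$ be that of $Y(T')$ in reverse order. The sequences $|X_i|$ and $mk-|Y_j|$ both go from $mk$ to $0$ and stay in $[0,mk]$. Their increments are at most $M_1\log n$. Lemma~\ref{climb} gives a path of pairs $(i,j)$ along which
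\begin{equation}\label{e:sync}
\big|\,|X_i|+|Y_j|-mk\,\big|\leq2M_1\log n.
\end{equation}
By~\eqref{e:sync} and the bound on the tilts, the width of the gap in $\Gamma(X_i,Y_j)$ differs from $\ell$ by at most $(m+2)M_1\log n$ on every row. It is thus $O(\log n)$, and at least $D=\lceil M_1\log n\rceil$.

Consecutive triangulations $\Gamma(X_i,Y_j)$ are $O(1)$-linked. Indeed, suppose that $X$ is replaced by an $M_1$-similar $X'$, with pieces $P_s$ and displacements $d_s$. First translate all the $P_s$ to the right by $D$, starting with the rightmost. Then move each to the left by $d_s+D\geq0$, starting with the leftmost. There is room for each of these moves because the pieces $P_s-d_s$ lie in order in $X'$. Lemma~\ref{shift} applies, and changes of $Y$ are treated symmetrically.

We have thus joined $T$ to $T'$ by a \emph{chain} of at most $n^C$ triangulations in which, of any two consecutive terms, one is $M$-linked to the other, for a fixed constant $M$.

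\emph{Congestion.} A given triangulation can be written as $\Gamma(X,Y)$ in at most $n^C$ ways. All elements of $\Omega_k$ have weight $\kappa^{-mk}$. So, by Proposition~\ref{dismantle}(iii), at most $n^C\kappa^{mk}w(X)$ choices of $T$ have $X$ in their sequence, and likewise for $T'$ and $Y$. By~\eqref{e:sync} and Corollary~\ref{lower}, the number of pairs $(T,T')$ whose chain visits $\Gamma(X,Y)$ is at most
$$n^C\kappa^{2mk-|X|-|Y|}\leq n^C\kappa^{mn}\leq n^C|\Omega_n|.$$
Including the endpoints, every triangulation therefore lies on at most $n^C|\Omega_n|$ chains.

\emph{The spectral gap.} For $\varphi:\Omega_n\to\mathbb R$ set
$$\Delta(T)=\sum_{Z\in\mathcal N_M(T)}\ \sum_{Z'\sim Z}\big(\varphi(Z)-\varphi(Z')\big)^2,$$
where $Z'\sim Z$ means that the two triangulations differ by a flip. Each flip has probability at least $1/(6mn)$. By~\eqref{e:nbhd} and the symmetry of similarity,
$$\sum_T\Delta(T)\leq n^C|\Omega_n|\,\mathcal E(\varphi,\varphi),$$
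where $\mathcal E$ is the Dirichlet form of $\F^n$ under the uniform measure $\pi$.

If $T$ is $M$-linked to $T'$, the linking path can be taken to be simple, so its length is at most $n^C$ by~\eqref{e:nbhd}. The Cauchy--Schwarz inequality then gives $(\varphi(T)-\varphi(T'))^2\leq n^C\Delta(T)$. Applying Cauchy--Schwarz again along each chain, and using the congestion bound, we obtain
$$\operatorname{Var}_\pi(\varphi)=\frac1{2|\Omega_n|^2}\sum_{T,T'}\big(\varphi(T)-\varphi(T')\big)^2\leq\frac{n^C}{|\Omega_n|}\sum_T\Delta(T)\leq n^C\,\mathcal E(\varphi,\varphi).$$
Hence $\nu_n\geq n^{-C}$. Since $\F^n$ is lazy and reversible, its mixing time is $O(\nu_n^{-1}\log|\Omega_n|)$ (see~\cite[Chapter~12]{LP}), and $\log|\Omega_n|=O(n)$.
\end{proof}

\end{document}
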